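\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\PGL}{\mathrm{PGL}_2(\mathbb C)}

\title[Pull-back solutions of Garnier systems]{A short proof of the classification of pull-back solutions of Garnier systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fuchsian equations, isomonodromy, ramified covers}

\begin{document}

\begin{abstract}
Diarra classified the complete non-elementary algebraic solutions of Garnier systems of rank $N\ge2$ that arise by pulling back a fixed Fuchsian equation. We give a short proof of his theorem, for all ranks at once. After reducing to a hypergeometric equation, we weight the three singular fibres of the cover by $3$, $2$ and $1$. The Riemann--Hurwitz formula then writes $3-N$ as a sum of non-negative integers. The bound $N\le3$ and the four ramification types are read directly from this sum. We also construct the four families, and give the one of degree $12$ in closed form.
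\end{abstract}

\maketitle

\section{Introduction}

Consider a second-order Fuchsian equation on $\PP$ with $N+3$ non-apparent singular points $0,1,\infty,t_1,\dots,t_N$ and $N$ apparent ones $q_1,\dots,q_N$. The Garnier system of rank $N$ says how the $q_j$ must depend on the $t_i$ for the monodromy to stay constant \cite{IKSY}. For $N=1$ it is the sixth Painlev\'e equation. The algebraic solutions of that equation were found by Hitchin, Dubrovin, Mazzocco, Kitaev, Boalch and others, and Lisovyy and Tykhyy \cite{LT} proved that none is missing.

One source of algebraic solutions is the method of Doran \cite{Doran} and Kitaev \cite{Kitaev}. If $E$ is a fixed Fuchsian equation and $\phi$ runs through an algebraic family of ramified covers, the equations $\phi^*E$ form an algebraic isomonodromic deformation. This deformation, or solution, is \emph{complete} if the $t_i$ move independently. It is \emph{non-elementary} if the monodromy is Zariski dense in $\PGL$.

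Here is an example. Let $E$ be hypergeometric with exponents $(\frac12,\frac13,\theta)$ at $0,1,\infty$, and let $\phi=G^2/(G^2-F^3)$, with $F$ a general quadratic polynomial and $G$ a general cubic. The points above $0$ are double and those above $1$ are triple, so only the six poles of $\phi$ carry monodromy. The pair $(F,G)$ has seven coefficients. Removing one for scaling and three for homographies leaves three parameters, as many as six points on $\PP$ have moduli.

Doran listed the complete non-elementary solutions of this kind for $N=1$. Diarra \cite[Th\'eor\`emes 3.4, 4.2 and 5.1]{Diarra} did so for $N\ge2$: there are three types of cover in rank $2$, only the example above in rank $3$, and none in higher rank. His proof uses uniformization and the list of hyperbolic orbifolds of small area to show that $E$ is hypergeometric. It then treats $N=2$, $N=3$ and $N\ge4$ in turn. It bounds the degree and the local orders by means of an equation in integer parts and a quadratic inequality, tabulates the candidates, and tests them one by one.

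The theorem is an ingredient in the work of Diarra and Loray \cite{DL1,DL2}, and in the classification of finite braid group orbits by Lam, Landesman and Litt \cite{LLL} and by Bronstein and Maret \cite{BM}. The last paper also finds the four families among Deroin--Tholozan representations, by an induction based on \cite{LT}, but it quotes Diarra for general pull-backs. We know of no other proof of the full statement.

The purpose of this paper is to prove the theorem without bounding the degree and without a list of candidates. Section~2 is a shortened form of Diarra's reduction to the hypergeometric case; the idea of applying Riemann--Hurwitz to the orders of the local monodromies is taken from him. The new step opens Section~3. Whatever the hyperbolic triple of orders may be, we compare it with the Euclidean triple $(2,3,6)$. This gives identity \eqref{key}, and with it the classification, Theorem~\ref{main}. The rest of Section~3 proves the converse: each type is realized by exactly one family, and this family is complete. The last section, which the proof does not need, writes down the cover of degree $12$, obtained only topologically in \cite{Diarra}.

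\section{The orbifold of a Fuchsian equation}

\subsection{Local orders and ramified covers}
Let $E$ be a second-order Fuchsian equation on a compact connected Riemann surface $X$. Monodromy always means projective monodromy. Let $p(s)\in\{1,2,\dots,\infty\}$ be the order of the local monodromy at $s\in X$, with the convention $1/\infty=0$. Let $S=\{p>1\}$ be the set of non-apparent singular points, and put
\[
c=2\,\mathrm{genus}(X)-2+|S|.
\]

Let $\phi:Y\to X$ be a connected ramified cover of degree $d$, with $Y$ of genus $g$, and let $e_y$ be its index at $y$. The local monodromy of $\phi^*E$ at $y$ is the $e_y$-th power of that of $E$ at $\phi(y)$. Hence $\phi^{-1}(S)$ is the disjoint union of
\begin{itemize}
\item the set $A$ of \emph{apparent} points, where $p(\phi(y))$ is finite and divides $e_y$;
\item the set $T$ of non-apparent singular points of $\phi^*E$.
\end{itemize}
Put $a=|A|$, $n=|T|$ and $R=\sum_{\phi(y)\notin S}(e_y-1)$. The Riemann--Hurwitz formula over $X\setminus S$ reads
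\begin{equation}\label{RH}
2g-2+n+a=cd+R.
\end{equation}

Since $\PGL$ is connected, Zariski density passes to subgroups of finite index. So $\phi^*E$ is non-elementary if and only if $E$ is. In that case $\pi_1(Y\setminus T)$ is not abelian, and therefore $2g-2+n>0$.

\subsection{Hyperbolicity}
The following fact is classical. We deduce it from Selberg's lemma: a finitely generated linear group over $\mathbb C$ has a torsion-free normal subgroup of finite index (see \cite{Alperin}).

\begin{prop}\label{hyp}
If $E$ is non-elementary, then $\sum_{s\in S}1/p(s)<c$.
\end{prop}

\begin{proof}
Let $\Gamma'$ be such a subgroup of the monodromy group $\Gamma$, and take for $\phi$ the Galois cover with group $\Gamma/\Gamma'$. Then $R=0$. Finite subgroups of $\Gamma$ inject into $\Gamma/\Gamma'$, so when $p(s)$ is finite every point above $s$ has index $p(s)$. Thus $a=d\sum1/p(s)$, and \eqref{RH} gives $d\,(c-\sum1/p(s))=2g-2+n>0$.
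\end{proof}

\subsection{Consequences}
The pointed curve $(Y,T)$ has $N=3g-3+n$ moduli. Call a critical value of $\phi$ \emph{free} if it lies outside $S$. Only finitely many covers have a given degree and given critical values. So the general member of a complete family, or of any family with $N$ effective parameters, has at least $N$ free critical values. As in \cite[\S2.4]{Diarra}, the objects to classify are therefore the pairs $(E,\phi)$ such that
\begin{itemize}
\item $E$ is non-elementary;
\item $\phi$ has at least $N=3g-3+n$ free critical values.
\end{itemize}
We call such a pair \emph{admissible of rank $N$}.

\begin{prop}\label{three}
For an admissible pair, $X$ and $Y$ have genus $0$, $|S|=3$ and $a\ge d-1$. Moreover $p(s)>n$ for some $s\in S$.
\end{prop}

\begin{proof}
Since $R\ge3g-3+n$, formula \eqref{RH} gives
\begin{equation}\label{many}
a\ge cd+g-1.
\end{equation}
The indices in each fibre add up to $d$, and $e_y\ge p(\phi(y))$ on $A$. By Proposition~\ref{hyp},
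\[
cd>\sum_{s\in S}\frac d{p(s)}=\sum_{y\in A\cup T}\frac{e_y}{p(\phi(y))}\ge a+\sum_{y\in T}\frac1{p(\phi(y))}.
\]
With \eqref{many}, this yields $g+\sum_{y\in T}1/p(\phi(y))<1$. Hence $g=0$, so that $X$ has genus $0$ and $n\ge3$. Also one of the $n$ terms of the sum is less than $1/n$, which is the last assertion.

Now $c=|S|-2$. As $e_y\ge2$ on $A$, we have
\[
(c+2)d=\sum_{y\in A\cup T}e_y\ge2a+n\ge2cd-2+n>2cd,
\]
so $c<2$. Proposition~\ref{hyp} gives $c>0$. Thus $c=1$, and \eqref{many} becomes $a\ge d-1$.
\end{proof}

\section{Non-elementary algebraic solutions in rank at least $2$}

Let $(E,\phi)$ be admissible of rank $N\ge2$. By Proposition~\ref{three} we have $n=N+3\ge5$, and we may take $S=\{0,1,\infty\}$, with orders $p_0\le p_1\le p_\infty$. Then
\begin{equation}\label{236}
p_0\ge2,\qquad p_1\ge3,\qquad p_\infty\ge6.
\end{equation}
Indeed $p_0=p_1=2$ would contradict Proposition~\ref{hyp}, and $p_\infty>n$. Define the \emph{weight} of a point $y\in A\cup T$ by
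\[
w(y)=\begin{cases}3e_y&\text{if }\phi(y)=0,\\ 2e_y&\text{if }\phi(y)=1,\\ \phantom{1}e_y&\text{if }\phi(y)=\infty.\end{cases}
\]

\begin{prop}\label{weights}
We have $R=N$ and
\begin{equation}\label{key}
\sum_{y\in A}\bigl(w(y)-6\bigr)+\sum_{y\in T}\bigl(w(y)-1\bigr)=3-N.
\end{equation}
Every term on the left is a non-negative integer.
\end{prop}

\begin{proof}
Clearly $w\ge1$. On $A$ we have $e_y\ge p(\phi(y))$, so $w\ge6$ there by \eqref{236}. The total weight is $3d+2d+d=6d$. As $T$ is not empty, it follows that $a<d$, and so $a=d-1$ by Proposition~\ref{three}. The left side of \eqref{key} is then $6d-6(d-1)-n=3-N$, and \eqref{RH} gives $R=n-3=N$.
\end{proof}

In particular $N\le3$. If $N=3$, every apparent point has weight $6$ and every non-apparent point has weight $1$. If $N=2$, the same holds with exactly one exception. The \emph{exceptional point} is either non-apparent of weight $2$ or apparent of weight $7$. Now look at the three fibres.

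Above $0$ the weights are multiples of $3$, so they all equal $6$. All these points are apparent of index $2$. Hence $p_0=2$ and $d\ge2$.

Above $1$ the weights are even. All these points are therefore apparent of index $3$, except possibly an exceptional point of weight $2$, which has index $1$. Since $d\ge2$, that point cannot be the whole fibre. Hence $p_1=3$.

Proposition~\ref{hyp} now gives $p_\infty\ge7$, so no apparent point of weight $6$ lies above $\infty$. On the other hand, points of weight $1$ or $7$ can lie nowhere else. The fibre above $\infty$, and with it the degree, is thus determined by the exceptional point:
\begin{itemize}
\item if it has weight $2$ and lies above $1$, the fibre is $1+1+1+1$;
\item if it has weight $2$ and lies above $\infty$, the fibre is $2+1+1+1+1$;
\item if it has weight $7$, then $p_\infty=7$ and the fibre is $7+1+1+1+1+1$;
\item if there is none, the fibre is $1+1+1+1+1+1$.
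\end{itemize}
This proves Diarra's classification. In the statement, $e^m$ stands for $m$ points of index $e$.

\begin{theo}\label{main}
Let $(E,\phi)$ be an admissible pair of rank $N\ge2$. Then $N\le3$, both curves are $\PP$, and $E$ has exactly three non-apparent singular points. The cover has exactly $N$ free critical values, each the image of a single critical point, of index $2$. Up to a homography of $X$, the pair belongs to one of the following rows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
Row & $N$ & Orders $(p_0,p_1,p_\infty)$ & Degree $d$ & Fibres above $0;1;\infty$\\
\hline
$1$ & $2$ & $(2,3,p)$, $7\le p\le\infty$ & $4$ & $(2^2\,;\ 3+1\,;\ 1^4)$\\
\hline
$2$ & $2$ & $(2,3,p)$, $7\le p\le\infty$ & $6$ & $(2^3\,;\ 3^2\,;\ 2+1^4)$\\
\hline
$3$ & $2$ & $(2,3,7)$ & $12$ & $(2^6\,;\ 3^4\,;\ 7+1^5)$\\
\hline
$4$ & $3$ & $(2,3,p)$, $7\le p\le\infty$ & $6$ & $(2^3\,;\ 3^2\,;\ 1^6)$\\
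\hline
\end{tabular}
\end{center}
In particular, no complete non-elementary solution of a Garnier system of rank $N\ge4$ is obtained by pull-back.
\end{theo}

In \cite{Diarra} the triples $(2,3,p)$ of rows 1, 2 and 4 are abbreviated to $(2,3,\infty)$. The word ``irreducible'' in Th\'eor\`eme~5.1 there means Zariski dense, as is spelled out in Th\'eor\`eme~4.2.

\begin{rema}
Give $X$ the flat metric obtained by doubling the triangle with angles $\frac\pi2,\frac\pi3,\frac\pi6$. Its pull-back has cone angle $w(y)\frac\pi3$ at $y$, and \eqref{key} is its Gauss--Bonnet formula. Counting curvature in units of $\frac\pi3$ is familiar from Thurston's work on triangulations of the sphere \cite{Thurston}.
\end{rema}

\subsection{Existence of the covers}
We use Riemann's existence theorem: permutations of $\{1,\dots,d\}$ that have product $1$ and generate a transitive group are the local monodromies of a connected cover of $\PP$, at any prescribed distinct points. The cover varies holomorphically with these points. The device of splitting a cycle comes from \cite[\S3.1]{Diarra}.

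\begin{prop}\label{exist}
For each row and all distinct $\lambda_1,\dots,\lambda_N\in\mathbb C\setminus\{0,1\}$, there is a rational map $\phi$ with the fibres of that row and with free critical values $\lambda_1,\dots,\lambda_N$. For every $E$ with the orders of that row, $(E,\phi)$ is admissible of rank $N$.
\end{prop}

\begin{proof}
Start from the classical identities (compare \cite{UY})
\begin{align*}
(x^2+6x+6)^2-x(x+4)^3&=8x+36,\\
(x^3+3x)^2-(x^2+2)^3&=-3x^2-8,\\
(x^6+6x^3+6)^2-(x^4+4x)^3&=8x^3+36;
\end{align*}
the third is the first with $x^3$ in place of $x$. Write each as $U-V=W$. The three maps $U/W$ have fibres
\[
(2^2;\,3+1;\,3+1),\qquad(2^3;\,3^2;\,4+1^2),\qquad(2^6;\,3^4;\,9+1^3).
\]
These fibres account for the total ramification $2d-2$. So the monodromy of each map is a transitive triple with $\sigma_0\sigma_1\sigma_\infty=1$. Split the long cycle of $\sigma_\infty$ as
\[
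(1,2,\dots,m)=(1,2,\dots,m-N)\,(m-N,m-N+1)\cdots(m-1,m),
\]
taking $(m,N)=(3,2),(4,2),(9,2),(4,3)$ for rows 1 to 4 respectively. Assign the first factor to $\infty$ and the $N$ transpositions to the $\lambda_i$. The product is still $1$, the group is still transitive, and the total ramification is unchanged. We obtain a cover of genus $0$ with the required fibres, and the table shows that $n=N+3$.

It remains to see that $E$ is non-elementary. Up to conjugacy, a proper algebraic subgroup of $\PGL$ lies in the affine group $\{z\mapsto\alpha z+\beta\}$, lies in the dihedral group $\{z\mapsto\alpha z^{\pm1}\}$, or is $A_4$, $S_4$ or $A_5$. The product of an element of order $2$ and an element of order $3$ has order $6$ in the first case, $2$ or $6$ in the second, and at most $5$ in the third. But $p_\infty\ge7$.
\end{proof}

\begin{prop}\label{family}
Up to homographies of the source, the covers of each row form a single irreducible algebraic family. The deformation $\phi^*E$ along this family is complete.
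\end{prop}

\begin{proof}
Put $x=\infty$ at the exceptional point if $N=2$, and outside $\phi^{-1}(S)$ if $N=3$. The fibres above $0$ and $1$ show that
\begin{equation}\label{FG}
\frac{\phi-1}{\phi}=\frac{F^3}{G^2},\qquad\text{that is,}\qquad\phi=\frac{G^2}{G^2-F^3},
\end{equation}
for polynomials $F,G$ of degrees $(1,2)$, $(2,3)$, $(4,6)$, $(2,3)$ in rows 1 to 4. In rows 1 and 4 no equation is imposed on their coefficients. In rows 2 and 3, $\phi$ has a pole of order $e=2$ or $7$ at infinity. We may then take $F$ and $G$ monic, and a pole of order at least $e$ means that the first $e$ coefficients of $G$ are those of the expansion of $F^{3/2}$ at infinity. So in each row the pairs $(F,G)$ range over an affine space. The remaining requirements are Zariski open: exact degrees, simple and distinct roots for $F$, $G$ and $G^2-F^3$, and $N$ distinct free critical values. They can be met by Proposition~\ref{exist}. This proves the first claim.

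Now normalize instead $T=\{0,1,\infty,t_1,\dots,t_N\}$. We show that the local map $\lambda\mapsto t$ has injective, hence invertible, differential. Let a dot denote the derivative along a tangent vector for which $\dot t=0$, and consider the meromorphic vector field $v=(\dot\phi/\phi')\,\partial_x$ on $\PP$. It does not depend on the coordinate used on $X$. Near $y\in\phi^{-1}(S)$, in local coordinates, $\phi=(x-y(\lambda))^{e_y}u(x,\lambda)$ with $u\ne0$. So $v$ is holomorphic at $y$, with value $-\dot y$. Thus $v$ vanishes at the $N+3$ points of $T$, and its only possible poles are simple poles at the $N$ free critical points $q_i$. A non-zero vector field on $\PP$ has exactly two more zeros than poles. Hence $v=0$, and $\dot\lambda_i=\dot\phi(q_i)=0$ for all $i$.
\end{proof}

The field $v$ is the usual one in the deformation theory of covers; compare \cite{VS} for $N=1$.

\subsection{Exponents}
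Suppose $E$ has orders $(2,3,p)$ with $p\ge7$, and exponent $\theta$ at infinity. Lift the local monodromies at $0$ and $1$ to matrices in $\mathrm{SL}_2(\mathbb C)$ of traces $0$ and $1$. This irreducible pair is determined up to conjugacy by the trace $\pm2\cos\pi\theta$ of the product, and the sign changes with the first lift. So $E$ has the monodromy of the hypergeometric equation with exponents $(\frac12,\frac13,\theta)$, and only $\pm\theta$ modulo $\mathbb Z$ matters. The condition $p\ge7$ excludes exactly the rational $\theta$ with denominator $2,3,4,5$ or $6$. Pulling back multiplies exponents by indices, which gives the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Row & Degree & Exponents of $\phi^*E$ on $T$\\
\hline
$1$ & $4$ & $(\frac13,\theta,\theta,\theta,\theta)$\\
\hline
$2$ & $6$ & $(2\theta,\theta,\theta,\theta,\theta)$\\
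\hline
$3$ & $12$ & $(\theta,\theta,\theta,\theta,\theta)$, with $\theta=\frac17,\frac27$ or $\frac37$\\
\hline
$4$ & $6$ & $(\theta,\theta,\theta,\theta,\theta,\theta)$\\
\hline
\end{tabular}
\end{center}

\section{Example: the cover of degree $12$}

In row 3, the proof of Proposition~\ref{family} shows that all seven coefficients of $G$ are prescribed: $G$ is the polynomial part of $F^{3/2}$. Truncating this series is a standard way to make $G^2-F^3$ small; see for instance \cite{Elkies}. After a translation of $x$, write
\[
F=P^2+4Q,\qquad P=x^2+\alpha,\qquad Q=\beta x+\gamma.
\]
Then $F^{3/2}=P^3+6PQ+6Q^2/P+O(x^{-3})$, so $G=P^3+6PQ+6\beta^2$ and
\[
G^2-F^3=12P^2(\beta^2P-Q^2)+72\beta^2PQ-64Q^3+36\beta^4.
\]
The coefficient of $x^5$ is $-24\beta\gamma$. It must not vanish, so we may rescale $x$ to have $\beta=1$. By \eqref{FG}, the family is
\[
\phi=\frac{(P^3+6PQ+6)^2}{\Delta},\qquad
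\Delta=12(\alpha-\gamma^2-2\gamma x)P^2+72PQ-64Q^3+36,
\]
where $P=x^2+\alpha$, $Q=x+\gamma$, and $(\alpha,\gamma)$ is general in $\mathbb C^2$. The five non-apparent singular points are the roots of $\Delta$. Moreover $\phi'=F^2G\,(3F'G-2FG')/\Delta^2$, and
\[
3F'G-2FG'=24\,(3xP+PQ-4xQ^2+3).
\]
The two free critical points $q_1,q_2$ are therefore the roots of
\[
7\gamma x^2-4(\alpha-\gamma^2)x-(\alpha\gamma+3)=0.
\]

Take for $E$ the hypergeometric equation with exponents $(\frac12,\frac13,\frac17)$. At the points of $A$ the equation $\phi^*E$ has exponent $1$ and trivial monodromy, so these points become regular after rescaling the unknown. At $q_1$ and $q_2$ it has exponent $2$. Apply a homography sending the roots of $\Delta$ to $0,1,\infty,t_1,t_2$. The images of $q_1,q_2$, as functions of $t_1,t_2$, then form an algebraic solution of the Garnier system of rank $2$ with all five exponents equal to $\frac17$.

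\end{document}
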